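\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hi}{\hat\imath}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\title{Quadratic Lagrangian Multiforms in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the quadratic Lagrangian $d$-forms of multidimensionally consistent linear equations on the unit $d$-cube, for every $d\ge2$. The equations are scalar, with constant coefficients and an operator that does not factorise. In at least $d+3$ lattice directions, every such equation is a determinant. Each of its Lagrangians is, up to an exact form, the product of the equation with a second linear expression. The non-trivial ones correspond to an explicit space of polynomials of degree $d$ in $d$ spectral variables. If the number of directions is unlimited, there are three families: the lattice parameters are free vectors, or lie on a rational curve, or lie on an elliptic curve. The construction also gives $d$-forms whose corner equations have rank two, among them a Dirichlet energy on tilings by parallelepipeds. To our knowledge these are the first discrete Lagrangian multiforms for equations in four or more dimensions.
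\end{abstract}

\section{Introduction}

The principle of least action traditionally starts from a given Lagrangian and ends with one equation of motion. Integrable lattice equations, however, come in families which can be imposed simultaneously on a lattice of higher dimension \cite{ABS}. Lobb and Nijhoff \cite{LN09} brought this multidimensional consistency into the calculus of variations. The Lagrangian of a $d$-dimensional equation becomes a $d$-form. Its action must be critical on every $d$-dimensional surface, and unchanged when the surface is deformed.

In \cite{LN18} they proposed to read these conditions as equations for the Lagrangian itself. They solved them for quadratic three-point 2-forms, wrote down the conditions for 3-forms, and asked whether the theory extends beyond three dimensions.

Other work on discrete multiforms has, as far as we know, remained in dimension at most three. Boll, Petrera and Suris \cite{BPS14,BPS16} reduced the variational conditions to corner equations for $d=2,3$, and introduced consistency in the sense of rank two. Bobenko and Suris \cite{BS15,BS19} studied quadratic 2-forms with variable coefficients, and classified those depending on diagonals. King and Nijhoff \cite{KN} quantised the quadratic 2-form. Richardson and Vermeeren \cite{RV1} found 2-forms whose corner equations are equivalent to the quad equations. The three-dimensional examples are of KP type \cite{LNQ,BPS16,N24}. On the side of the equations, Atkinson \cite{At} classified the consistent linear quad equations, and Tsarev and Wolf \cite{TW} the fully symmetric equations on the 3-cube.

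Here we solve the problem of \cite{LN18} for linear cube equations in all dimensions. The Lagrangian may depend on all $2^d$ vertices, and no symmetry between directions is assumed. Theorem~\ref{main} determines which equations have a non-trivial quadratic $d$-form and gives all these forms. Theorem~\ref{curves} makes the list explicit when there are arbitrarily many directions. The quadratic Lagrangian of \cite{LN18} is its simplest member.

Two ideas are borrowed. Writing the exterior derivative of a Lagrangian as a product of equations is the double zero idea of \cite{SNC,RV2}. The passage from syzygies to determinants is the Hilbert--Burch argument. The varieties it produces here are known in algebraic geometry \cite{Li,La}.

Section~\ref{sec2} sets up the variational problem and classifies equations and Lagrangians. Section~\ref{sec3} treats arbitrarily many directions. Section~\ref{sec4} constructs forms of rank two, and Section~\ref{sec5} concludes.

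\section{Discrete $d$-dimensional systems}\label{sec2}

\subsection{Defining the action}

Let $u\colon\Z^N\to\C$, with $N>d\ge2$. Write $T_i$ for the shift in direction $i$, and put
\[ \delta_i=T_i-1,\qquad \mu_i=T_i+1 . \]
The letters $K,I,J$ denote sets of $d-1$, $d$, $d+1$ directions, taken in increasing order. For $i\in J$ let $\hi=J\setminus\{i\}$ and $\e_i=(-1)^{\#\{j\in J\,:\,j<i\}}$.

A $d$-form $L$ assigns to each $I$ a function $L_I$ of the values of $u$ on a unit cube with directions $I$. The function is the same at all lattice sites. The action of an oriented surface made of $d$-cubes is the signed sum of the $L_I$. On the boundary of a $(d+1)$-cube it is the \emph{coboundary}
\[ S_J=\sum_{i\in J}\e_i\,\delta_iL_{\hi}. \]
A form is \emph{exact} if it is the coboundary of a $(d-1)$-form, and \emph{quadratic} if each $L_I$ is homogeneous quadratic.

\subsection{The Euler--Lagrange equations}

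The \emph{corner equations} state that each $S_J$ is critical with respect to all $2^{d+1}$ vertex values. For $d=2,3$ the next statement is in \cite{BPS14,BPS16}.

\begin{Theorem}
A field is critical at the interior vertices of all surfaces if and only if it satisfies the corner equations. For quadratic $L$ these imply the closure relation $S_J=0$.
\end{Theorem}

\begin{proof}
The $m$-cubes containing a vertex $n$ correspond to the $(m-1)$-simplices of the boundary of a cross-polytope, a sphere of dimension $N-1$. If $n$ is interior to a surface, the cubes of the surface at $n$ form a $(d-1)$-cycle. This cycle bounds, because $0<d-1<N-1$. So, apart from cubes not containing $n$, the surface is an integer combination of boundaries of $(d+1)$-cubes. Conversely, each such boundary is a surface. Closure follows from Euler's identity for homogeneous functions.
\end{proof}

From now on all forms are quadratic, and we work with symbols. For a multi-affine polynomial $P_I=\sum_{S\subset I}p_Sx_S$, where $x_S=\prod_{i\in S}x_i$, put
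\[ P_I[u]=\sum_{S\subset I}p_S\prod_{i\in S}\delta_i\prod_{i\in I\setminus S}\mu_i\,u . \]
Every linear form in the $2^d$ vertex values arises exactly once in this way. On a plane wave $u=\prod z_i^{n_i}$ we have $P_I[u]=P_I(x)\prod_{i\in I}\mu_i\,u$, where $x_i=(z_i-1)/(z_i+1)$.

A quadratic form has a symmetric symbol $L_I(x,y)$, multi-affine in $x$ and in $y$. The product $P[u]P'[u]$ has symbol $\frac12\big(P(x)P'(y)+P'(x)P(y)\big)$. Since $2\delta_i(vw)=\delta_iv\,\mu_iw+\mu_iv\,\delta_iw$, the symbol of $2S_J$ is
\[ Q_J(x,y)=\sum_{i\in J}\e_i(x_i+y_i)L_{\hi}(x,y). \]
The corner equations are given by the coefficients of $Q_J$ as a polynomial in $y$. Their rank is the rank of $Q_J$.

The ordinary Euler--Lagrange operator on the flat sublattice $\Z^I$ has symbol $D_I(x)=L_I(x,-x)$. It is even, has degree at most two in each variable, and vanishes for exact forms. At $y=-x$ we have
\begin{equation}\label{jet}
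Q_J=0,\qquad \frac{\partial Q_J}{\partial x_i}=\frac{\partial Q_J}{\partial y_i}=\e_iD_{\hi}(x).
\end{equation}

\begin{Lemma}\label{poincare}
A form of degree less than $N$ with identically zero coboundary is exact.
\end{Lemma}

\begin{proof}
Without the symmetry condition, the symbols form the tensor product of the $N$ complexes $\C\to\langle1,x_i,y_i,x_iy_i\rangle$, $1\mapsto x_i+y_i$. Each has cohomology only in degree one, so the product has cohomology only in degree $N$. A primitive can then be symmetrised.
\end{proof}

Call an irreducible variety $X\subset\C^N$ \emph{admissible} if it has dimension $d-1$ and any $d-1$ coordinates are algebraically independent on it. A \emph{relation} on $J$ is a multi-affine polynomial in the $x_i$, $i\in J$, that vanishes on $X$.

\begin{Lemma}\label{key}
Let $X$ be admissible and $y\in\C^J$ general. A relation on $J$ that vanishes at $y$, together with its first derivatives, is zero. In particular, the relations on $J$ form a space of dimension at most $d+2$.
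\end{Lemma}

\begin{proof}
Let $S\subset J$ with $|S|\ge2$. Choose $K$ with $J\setminus S\subset K\subset J$. Take a point $x\in X$ with $x_i=y_i$ on $J\setminus S$ and with $x_i$ general on $K\cap S$. The two coordinates in $J\setminus K$ are determined up to finitely many choices, without reference to the corresponding $y_i$. Hence $x_i\neq y_i$ for all $i\in S$.

Now expand a non-zero relation as $\sum_Sc_S\prod_{i\in S}(x_i-y_i)$, and take $S$ minimal with $c_S\ne0$. If $|S|\ge2$, exactly one term survives at the point just constructed. This is impossible.
\end{proof}

\subsection{Consistent linear cube equations}

A \emph{cube system} is a family of equations $E_I[u]=0$, one for each $I$, where $E_I$ is irreducible and depends on all its $d$ variables. Equivalently, no operator factorises.

The $2(d+1)$ equations on the facets of a $(d+1)$-cube have symbols spanning
\[ W_J=\langle E_{\hi},\ x_iE_{\hi}: i\in J\rangle . \]
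The system is \emph{consistent} if $\dim W_J=d+2$ for all $J$. When the equations can be solved for their top vertex, this is the usual consistency around the cube. For $d=2$ the following result is essentially that of \cite{At}.

\begin{Theorem}\label{det}
Let $N\ge d+3$. A cube system is consistent if and only if there are linear forms $a_i,b_i$ on a $d$-dimensional space $V$ such that, up to constant factors,
\begin{equation}\label{E}
E_I=\det\big(A_i(x_i)\big)_{i\in I},\qquad A_i(x_i)=x_ib_i-a_i .
\end{equation}
Any $d-1$ of the functions $\zeta_i=a_i/b_i$ are then birational coordinates on $\PP(V)$.
\end{Theorem}

\begin{proof}
Call a tuple of affine functions $(\ell_i(x_i))_{i\in J}$ a \emph{syzygy} if $\sum\e_i\ell_iE_{\hi}=0$. Choose a point $x^0$ where no $E_{\hi}$ vanishes. The vector $(\ell_i(x_i^0))$ lies in a fixed hyperplane of $\C^J$. If it is zero, differentiating the syzygy at $x^0$ shows that all $\ell_i$ vanish. So the syzygies have dimension at most $d$, and consistency means equality.

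For \eqref{E}, Laplace expansion gives
\begin{equation}\label{syz}
\sum_{i\in J}\e_i\,\big(A_i(x_i)k\big)\,E_{\hi}(x)=0,\qquad k\in V .
\end{equation}
Hence the system is consistent, and these are all its syzygies. We prove the converse in four steps.

\emph{Step 1: one cube.} Let $V$ be the space of syzygies on $J$, and write the $i$th entry of $k\in V$ as $A_i(x_i)k$. The $(d+1)\times d$ matrix with rows $A_i$ has rank $d$ at $x^0$. Its maximal minors are therefore $hE_{\hi}$, for one non-zero rational function $h$. The $i$th of these identities shows that $h$ is independent of $x_i$. So $h$ is constant, and \eqref{E} holds for $I\subset J$.

\emph{Step 2: coordinates.} Let $I=K\cup\{j\}\subset J$. The cofactors of row $j$ form a vector $k(x)$, which depends only on the variables in $K$ and spans the kernel of the rows in $K$. We have $E_I=A_j(x_j)k(x)$.

Suppose $b_i(k(x))\equiv0$ for some $i\in K$. Then $a_i(k(x))\equiv0$ too, so the kernel is independent of $x_i$. Thus $k=hk'$ with $h,k'$ polynomial and $k'$ independent of $x_i$. The factor $h$ divides $E_I$ and does not involve $x_j$, so it is constant. Then $E_I$ does not involve $x_i$, a contradiction. Therefore $\zeta_i(k(x))=x_i$ for $i\in K$, and these $\zeta_i$ are birational coordinates. Clearly $E_I(\zeta)=0$.

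\emph{Step 3: all directions.} Fix $J_0$, its space $V$, and $K_0\subset J_0$. For $j\notin J_0$ define a rational function $\zeta_j$ on $\PP(V)$ by $E_{K_0\cup\{j\}}(\zeta)=0$. Call $K$ good if the $\zeta_i$, $i\in K$, are birational coordinates and $E_{K\cup\{j\}}(\zeta)=0$ for all $j\notin K$. The set $K_0$ is good.

Let $K$ be good and $J\supset K$. The two remaining functions indexed by $J$ are obtained from those in $K$ by the same formulas as in Step 2 for $J$. So all conclusions of that step hold for them. Exchanging one element of $K$ therefore gives a good set, and every $K$ is good.

\emph{Step 4: the $\zeta_j$ are linear.} Call a ratio of linear forms linear. We prove by induction on $r$: \emph{if any $r$ among $r+4$ rational functions on $\PP^r$ are birational coordinates, and $r+2$ of them are linear, then all are linear.} This is clear for $r=1$.

Let $r\ge2$, and write one of the two other functions as $F/F'$, with coprime forms of degree $m$. A linear function $a_i/b_i$ has base locus $\Pi_i=\{a_i=b_i=0\}$, and these loci are distinct. By induction, $F/F'$ is linear on a general hyperplane through $\Pi_i$. On that hyperplane $F$ and $F'$ can have no common component except $\Pi_i$. So both have multiplicity at least $m-1$ along $\Pi_i$. If there are $n$ linear functions, B\'ezout's theorem in a general plane gives
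\[ m^2\ge n(m-1)^2 . \]
For $r\ge3$ we have $n\ge5$, so $m=1$. For $r=2$ we have $m\le2$, and $m=2$ means that $F,F'$ span the pencil of conics through the four points $\Pi_i$. This cannot hold for both remaining functions, since they are independent. So one is linear, and the inequality with $n=5$ applies to the other.

With $r=d-1$ we obtain $\zeta_j=a_j/b_j$ for all $j$. For $I=K\cup\{j\}$ and general $x$, the rows in $K$ have a one-dimensional kernel, spanned by a general vector. Hence the determinant in \eqref{E} is non-zero. It vanishes at $x=\zeta$, so it is divisible by $E_I$, and by degree it is a constant multiple of $E_I$.
\end{proof}

We always normalise $E_I$ as in \eqref{E}. The closure $X$ of the image of $\zeta$ is admissible, and its general points give plane wave solutions. By Lemma~\ref{key}, $W_J$ is the space of all relations on $J$.

\subsection{Consequences of the Euler--Lagrange equations}

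Call $L$ a \emph{multiform for $E$} if every solution of $E$ satisfies the corner equations. By the last two remarks, this holds exactly when
\begin{equation}\label{cond}
Q_J(\zeta,y)=0\qquad\text{for all $J$ and $y$}.
\end{equation}

Call the system \eqref{E} \emph{split} if $V=V_+\oplus V_-$, with all $b_i\in V_+^*$ and all $a_i\in V_-^*$. Write $k=(k_+,k_-)$, $p=\dim V_+$ and $q=\dim V_-$. Then $E_I$ is homogeneous of degree $p$. The substitution $u\to(-1)^{n_j}u$ preserves our class of forms and exchanges $a_j$ with $b_j$.

To a multi-affine polynomial $G_I=\sum g_Sx_S$ associate the form of degree $d$
\[ G_I^\sharp(k)=G_I(\zeta(k))\prod_{i\in I}b_i(k)=\sum_{S\subset I}g_S\prod_{i\in S}a_i(k)\prod_{i\in I\setminus S}b_i(k). \]
It determines $G_I$ up to a multiple of $E_I$. For a split system, consider the forms $f$ that can be written as $G_I^\sharp$ for \emph{every} $I$. They make up a bigraded space $\F\oplus\F'$. Here $\F$ is the part whose degree in $k_-$ is congruent to $p$ modulo $2$, and $\F'$ is the other part.

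\begin{Theorem}\label{main}
Let $E$ be a consistent cube system with $N\ge d+3$. Its quadratic multiforms are exactly
\begin{equation}\label{L}
L_I=E_I[u]\,G_I[u]+\text{an exact form},
\end{equation}
where one of the following holds.
\begin{enumerate}
\item[(a)] $G_I=c_IE_I$ for all $I$, with arbitrary constants $c_I$.
\item[(b)] After substitutions $u\to(-1)^{n_j}u$ the system is split, and $G_I^\sharp=f$ for all $I$, with one non-zero $f\in\F$.
\end{enumerate}
The $G_I$ are determined by $L$. Modulo the forms of type (a), the multiforms of a split system are thus isomorphic to $\F$.
\end{Theorem}

\begin{proof}
For any family $G_I$ put
\[ Q^1_J(x,y)=\sum_{i\in J}\e_i(x_i+y_i)E_{\hi}(x)G_{\hi}(y),\qquad Q^2_J(x,y)=Q^1_J(y,x). \]
The form \eqref{L} has $Q_J=\frac12(Q_J^1+Q_J^2)$, and always $Q^1_J(\zeta,y)=0$.

\emph{Sufficiency.} In case (a), $Q_J^2=Q_J^1$. In case (b), put $\sigma k=(k_+,-k_-)$. Then \eqref{syz} gives
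\begin{equation}\label{Q2}
Q^2_J(\zeta(k),y)=\frac{f(k)}{\prod_{i\in J}b_i(k)}\sum_{i\in J}\e_i\,\big(A_i(y_i)\sigma k\big)\,E_{\hi}(y)=0 .
\end{equation}
So \eqref{cond} holds in both cases.

\emph{The product form.} Let $L$ satisfy \eqref{cond}. Differentiating in $y_i$ and using \eqref{jet} gives $D_I(\zeta)=0$. By irreducibility and degree,
\begin{equation}\label{D}
D_I(x)=E_I(x)G_I(-x)
\end{equation}
for a unique multi-affine $G_I$. As a polynomial in $x$, the difference $Q_J-Q^1_J$ is a relation. By \eqref{jet} and \eqref{D} it vanishes at $x=-y$ with its first derivatives. Lemma~\ref{key} gives $Q_J=Q_J^1$, and symmetry gives $Q_J=Q_J^2$. Lemma~\ref{poincare} now yields \eqref{L}.

Moreover $Q^2_J(\zeta,y)=0$. For general $k$, this says that the functions $G_{\hi}(\zeta)(\zeta_i+y_i)$ form a syzygy in $y$. So there is $k'\in V$ with
\begin{equation}\label{kprime}
b_i(k')=G_{\hi}(\zeta(k)),\qquad A_i(-\zeta_i(k))\,k'=0\qquad(i\in J).
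\end{equation}

\emph{Splitting.} If all $G_I(\zeta)$ vanish, we are in case (a). Suppose instead that $G_I(\zeta)\not\equiv0$, and take $J\supset I$. Then $k'\ne0$, so $E_{\hi}(-\zeta)=0$ for all $i\in J$. Hence $E_{\hi}(-x)=s_iE_{\hi}(x)$ with $s_i=\pm1$.

The map $(\ell_i(x_i))\mapsto(s_i\ell_i(-x_i))$ is a linear involution $\sigma$ of the syzygy space $V$, and $\zeta_i\circ\sigma=-\zeta_i$ for $i\in J$. By \eqref{kprime}, $k'$ is a non-zero multiple of $\sigma k$. So $G_{\hi}(\zeta)\not\equiv0$ for all $i\in J$. Passing from one $J$ to the next, we find that every $E_I$ is even or odd.

Fix one $J$, its involution $\sigma$, and $K\subset J$. The equation $E_{K\cup\{j\}}=0$ determines $\zeta_j$, so $\zeta_j\circ\sigma=-\zeta_j$ for every $j$. Thus $a_j,b_j$ are eigenvectors of $\sigma$ with opposite eigenvalues. Exchanging them where necessary makes the system split.

\emph{The cofactors.} For a split system, \eqref{kprime} gives $k'=\lambda\,(k_+,-k_-)$ for some scalar $\lambda$. Hence $G_{\hi}(\zeta)=\lambda b_i(k)$, and $G_{\hi}^\sharp=\lambda\prod_{j\in J}b_j(k)$ is independent of $i$. So all $G_I^\sharp$ equal one form $f$. Since $D_I$ is even, \eqref{D} shows that $G_I$ has the parity of $E_I$. Thus $f\in\F$.

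Finally, every form \eqref{L} of type (a) or (b) satisfies \eqref{D}, which proves uniqueness of the $G_I$.
\end{proof}

Forms of type (a) are trivial, since a sum of squares can be written for any system. In case (b), $D_I=\pm E_IG_I$ has a \emph{simple} zero along $X$. Adding exact forms or products of shifted cube equations, with any stencil, changes $D_I$ only by terms vanishing doubly on $X$. These forms are therefore non-trivial. Also, the equations $D_{K\cup\{j\}}=0$, $j\notin K$, cut out $X$ transversally at a general point. Near such a point, the variational principle admits exactly the plane waves of $E$.

We can also say when the corner equations reproduce the cube equations, as they do for the 2-forms of \cite{RV1}.

\begin{Corollary}\label{rank}
In case (b) the corner equations on a $(d+1)$-cube have rank at most $2\min(p,q)+2$. They can therefore be equivalent to the facet equations only if $p=q$. Suppose $p=q$, and that any $p$ of the $a_i$ and any $p$ of the $b_i$ are independent. Then equivalence holds after adding $c_IE_I[u]^2$ with general constants $c_I$.
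\end{Corollary}

\begin{proof}
The tensor $Q_J\in W_J\otimes W_J$ is odd under $(x,y)\to(-x,-y)$. So it pairs the span of the $E_{\hi}$ with the span of the $x_iE_{\hi}$. By \eqref{syz} these have dimensions $p+1$ and $q+1$, which gives the bound.

The space $W_J$ is the quotient by $V$ of the space of all tuples $(\ell_i)$. The added terms contribute the image in $W_J\otimes W_J$ of a sum of hyperbolic tensors with weights $\e_ic_{\hi}$. This image is non-degenerate exactly when the inverse form, a multiple of $\sum\e_ic_{\hi}^{-1}a_ib_i$, is non-degenerate on $V$. For $p=q$ and general $c$ that follows from the Cauchy--Binet formula. Hence $\det Q_J$ has a non-zero leading part as a polynomial in $c$.
\end{proof}

So far a cube system was given in advance. It can instead be recovered from the Lagrangian, with one class of exceptions.

\begin{Corollary}\label{dich}
Let $N\ge d+3$, and let $L$ be any quadratic $d$-form with all $D_I\ne0$. Suppose its corner equations hold for the plane waves of an admissible variety $X$. Let $P_I$ be the irreducible equation of the projection of $X$ to $\C^I$. Assume that all $P_I$ have one and the same degree $m$ in each variable. Then one of the following holds:
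\begin{itemize}
\item $m=1$, the $P_I$ form a consistent cube system, and $L$ is given by Theorem~\ref{main};
\item $m=2$, and the corner equations have rank two.
\end{itemize}
\end{Corollary}

\begin{proof}
By \eqref{jet}, $P_I$ divides $D_I$, so $m\le2$. If $m=1$, Lemma~\ref{key} gives $\dim W_J\le d+2$. The system $P_I$ is then consistent, and \eqref{cond} holds.

If $m=2$, every non-zero relation on $J$ is irreducible and involves all $d+1$ variables. Fix $j\in J$. The resultant $[\Phi,\Psi]$ in $x_j$ of two independent relations is non-zero, vanishes on $X$, and has degree at most two in each variable. So it is a constant multiple of $P_{J\setminus\{j\}}$. The identity $\Phi[\Psi,\Theta]+\Psi[\Theta,\Phi]+\Theta[\Phi,\Psi]=0$ shows that any three relations are dependent. Ranks zero and one are excluded by \eqref{jet}.
\end{proof}

\subsection{Example: the linear quad equation}

Take $d=2$ and $\zeta_i=\alpha_ik_-/k_+$, with distinct non-zero $\alpha_i$. Write $u_i=T_iu$. Up to an overall sign,
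\[ E_{ij}[u]=(\alpha_i+\alpha_j)(u_i-u_j)-(\alpha_i-\alpha_j)(u_{ij}-u). \]
The space $\F$ is spanned by $k_+k_-$, for which we may take $G_{ij}=(x_i-x_j)/(\alpha_i-\alpha_j)$. Then
\[ \tfrac14E_{ij}[u]G_{ij}[u]=u(u_i-u_j)+\frac12\,\frac{\alpha_i+\alpha_j}{\alpha_i-\alpha_j}(u_i-u_j)^2-\frac12(u+u_{ij})(u_i-u_j). \]
The last term is exact, and the rest is the Lagrangian of \cite{LN18}. Up to a factor and trivial terms, it is thus the only quadratic 2-form for this equation, even when all four vertices are allowed.

\section{Arbitrarily many lattice directions}\label{sec3}

\subsection{The three families}

Now let there be infinitely many directions, and suppose every finite set of them carries a multiform of type (b). The constructions of $V$ and $\sigma$ apply to all directions at once, so we may assume the system is split. The spaces $\F$ of the first $N$ directions decrease with $N$ and so stabilise. It remains to compute their intersection, again denoted by $\F$.

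\begin{Theorem}\label{curves}
Consider a split cube system with infinitely many directions.
\begin{enumerate}
\item[(i)] If $p=1$, normalise $b_i=k_+$. The only condition on the $a_i$ is that any $d-1$ are independent, and $\F=k_+^{d-1}V_-^*$. The case $q=1$ is obtained by exchanging all $a_i$ and $b_i$.
\item[(ii)] Let $p,q\ge2$ and $\F\ne0$. All but finitely many of the points $\gamma_i=([b_i],[a_i])$ of $\PP(V_+^*)\times\PP(V_-^*)$ lie on one irreducible curve, or for $d=4$ on at most two. Let $C$ be the normalisation of such a curve, and $n_\pm$ the degrees of its two projections. Then either
\[ C\text{ is rational},\quad n_+\in\{p-1,p\},\quad n_-\in\{q-1,q\}, \]
or
\[ C\text{ is elliptic},\quad n_+=p,\quad n_-=q. \]
\item[(iii)] Conversely, suppose all $\gamma_i$ lie on one such curve. Regard $k_\pm$ as sections of line bundles $\LL_\pm$ of degrees $n_\pm$ on $C$, and let $R(k_+,k_-)$ be their resultant. Then $\F$ consists of the products $Rg$, where $g$ is any form of bidegree $(q-n_-,p-n_+)$. Its dimension is $pq$, $p$, $q$ or $1$.
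\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Here $E_I=\sum\pm\det(a_{I\setminus\{i\}})x_i$, which gives the condition on the $a_i$. Any $d$ of them span $V_-^*$, so $k_+^{d-1}V_-^*\subset\F$.

Any other bihomogeneous element is $k_+^{d-m}g(k_-)$ with $m\ge3$. For each $I$, the form $g$ is a combination of products of $m$ distinct $a_i$, $i\in I$. It therefore vanishes on every line cut out by $d-2$ of the hyperplanes $a_i=0$. A form vanishing on all these lines is zero. Indeed, by induction on the dimension it vanishes on each of the infinitely many hyperplanes.

(ii) Take a non-zero $f\in\F$ of bidegree $(m_+,m_-)$. For $\gamma=([b],[a])$ put $H_\gamma=\ker b\times\ker a$. The form $f$ vanishes on every $H_{\gamma_i}$, hence on $H_\gamma$ for all $\gamma$ in the Zariski closure of the $\gamma_i$. These points are distinct, since the $\zeta_i$ are pairwise independent.

Let $\Gamma$ be a component of the closure of positive dimension. Since $E_I\ne0$, any $d$ of the $b_i$ span $V_+^*$, and similarly for the $a_i$. So neither projection of $\Gamma$ lies in a hyperplane, and neither is constant.

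Take a general $\gamma\in\Gamma$. As $k$ ranges over $H_\gamma$, the differentials of the conditions $b(k_+)=0$ and $a(k_-)=0$ fill two non-zero subspaces of $T^*_\gamma\Gamma$. Together they span it. If $\dim\Gamma\ge2$, the two differentials are independent for some $k$. By the implicit function theorem the $H_\gamma$ then fill an open set, forcing $f=0$. So every such $\Gamma$ is a curve.

A general $k_-$ vanishes at $\sum n_-$ distinct points of these curves, where the sum runs over the curves. These points have distinct $[b]$. To see this, note that pairs of distinct points with equal $[b]$ form a family of dimension at most one, and each pair imposes two conditions on $k_-$. Thus $f(\cdot,k_-)$ vanishes on $\sum n_-$ distinct hyperplanes. By symmetry,
\[ m_+\ge\sum n_-,\qquad m_-\ge\sum n_+ . \]
Each curve has $n_+\ge p-1$ and $n_-\ge q-1$. Since $m_++m_-=p+q$ and $m_-\equiv p\pmod 2$, we obtain $(m_+,m_-)=(q,p)$. Hence $\sum n_+\le p$ and $\sum n_-\le q$. There can be two curves only if $p=q=2$, and never three.

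Let $C$ have positive genus. If $\LL_+$ is non-special, Riemann--Roch and $n_+\le p$ force genus one and $n_+=p$. If it is special, Clifford's theorem gives $n_+\ge2(p-1)$, so $V_+$ is the hyperelliptic pencil of a curve of genus at least two. The same alternatives hold for $\LL_-$. In genus at least two both projections would be given by this unique pencil, and $C$ would not map birationally onto its image. This proves (ii).

(iii) The pairs of sections with a common zero form an irreducible hypersurface. By the count just made, its reduced equation $R$ has bidegree $(n_-,n_+)$. Every element of $\F$ has bidegree $(q,p)$ and is divisible by $R$. It remains to show that all the products $Rg$ occur.

Write $k_+=\varphi$ and $k_-=\psi$. After rescaling rows, $b_i=\varphi(t_i)$ and $a_i=\kappa_i\psi(t_i)$, with distinct points $t_i\in C$ and $\kappa_i\ne0$.

In the rational case, $\varphi,\psi$ are polynomials in a coordinate $t$ that is finite at all $t_i$. For polynomials $\tilde\varphi,\tilde\psi$ of formal degrees $r,r'$ with $r+r'=|I|$, the Vandermonde and Sylvester determinants give
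\begin{equation}\label{sylv}
\det\Big[\tilde\varphi(t_i)t_i^s\ (0\le s<r')\ \Big|\ \tilde\psi(t_i)t_i^s\ (0\le s<r)\Big]_{i\in I}
=\pm\operatorname{Res}(\tilde\varphi,\tilde\psi)\prod_{i<j}(t_j-t_i).
\end{equation}
Take $\tilde\varphi=(t-\tau)^{p-n_+}\varphi$ and $\tilde\psi=(t-\tau')^{q-n_-}\psi$, with $\tau\ne\tau'$. Row $i$ is linear in $(a_i,b_i)$, so the resultant has the form $G_I^\sharp$ for every $I$. It is a non-zero multiple of $R\,\psi(\tau)^{p-n_+}\varphi(\tau')^{q-n_-}$. These forms span all the products $Rg$.

In the elliptic case, choose a line bundle $\M$ of degree $d$, isomorphic neither to $\LL_+\LL_-$ nor to $\mathcal O(\sum_{i\in I}t_i)$. On the left of \eqref{sylv} use $\varphi,\psi$, and replace the monomials by bases of $H^0(\M\LL_+^{-1})$ and $H^0(\M\LL_-^{-1})$. The matrix is the composite of the map
\[ H^0(\M\LL_+^{-1})\oplus H^0(\M\LL_-^{-1})\to H^0(\M),\qquad(\xi,\eta)\mapsto\varphi\xi+\psi\eta, \]
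with evaluation at the $t_i$, which is invertible. If $\varphi,\psi$ have a common zero, this map is not onto. Otherwise its kernel is $H^0(\M\LL_+^{-1}\LL_-^{-1})=0$. Its determinant has bidegree $(q,p)$, so it is a non-zero multiple of $R$. Hence $R\in\F$.
\end{proof}

All these families exist. For general points $t_i$, every monomial of degree $p$ occurs in $E_I$. A factorisation would split the variables into two groups and fix the degree in each group. So $E_I$ is irreducible.

\subsection{Example: explicit $d$-forms}

In family (i), choose vectors $a_i\in\C^{d-1}$ in general position and a further vector $\lambda\ne0$. Put $\partial_iu=\delta_i\prod_{j\in I\setminus\{i\}}\mu_j\,u$. Then
\[ L_I=\det\big[\partial_iu\ \big|\ a_i\big]_{i\in I}\;\sum_{i\in I}g_i\,\partial_iu,\qquad\text{where}\quad\sum_{i\in I}g_ia_i=\lambda . \]
In the rational family with $n_+=p-1$ and $n_-=q-1$, we have $L_I=E_I[u]G_I[u]$ with
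\begin{align*}
E_I&=\det\big[x_it_i^s\ (0\le s<p)\ \big|\ \kappa_it_i^s\ (0\le s<q)\big]_{i\in I},\\
G_I&=\frac{\det\big[\kappa_i^{-1}x_i(t_i-\tau')t_i^s\ (0\le s<p)\ \big|\ (t_i-\tau)t_i^s\ (0\le s<q)\big]_{i\in I}}{\prod_{i<j}(t_j-t_i)} .
\end{align*}
For $p=q$, Corollary~\ref{rank} applies. Every even dimension thus has a non-trivial multiform whose corner equations are equivalent to its cube equations.

\section{Corner equations of rank two}\label{sec4}

\subsection{Forms of the opposite parity}

The space $\F'$ has not yet been used. It produces Lagrangians one degree lower, which are consistent in the rank-two sense of \cite{BPS14}.

\begin{Theorem}\label{two}
Let $E_J$ be a split cube system \eqref{E} of dimension $d+1$, with $N\ge d+2$. Let $0\ne f\in\F'$, and write $f=G_J^\sharp$ with $G_J$ of parity opposite to $E_J$. Then there is a quadratic $d$-form with
\[ S_J=E_J[u]\,G_J[u]. \]
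Its corner equations are $E_J[u]=G_J[u]=0$. They have rank two and hold for the plane waves $\zeta(k)$ with $f(k)=0$.
\end{Theorem}

\begin{proof}
Form $Q^1$ and $Q^2$ for the $(d+1)$-form $E_J[u]G_J[u]$. The computation \eqref{Q2} did not use parity, so both are relations in $x$. Both vanish at $y=-x$. Their derivatives there are $\e_iE_{\hi}(x)G_{\hi}(-x)$ and $\e_iG_{\hi}(x)E_{\hi}(-x)$, which now cancel. Lemma~\ref{key} gives $Q^1+Q^2=0$, so the form is exact by Lemma~\ref{poincare}. The remaining claims hold because $E_J$ and $G_J$ are linearly independent.
\end{proof}

For instance, take the rational family with $p+q=d+1$, $n_+=p-1$ and $n_-=q-1$. In \eqref{sylv} put both linear factors $(t-\tau)(t-\tau')$ on $\varphi$, or both on $\psi$. This shows that
\[ R\cdot\big(g_+(k_+)+g_-(k_-)\big)\in\F' \]
for all quadratic forms $g_\pm$. We obtain $d$-forms of rank two in any number of directions, with plane waves on the quadric $g_++g_-=0$.

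\subsection{Example: a Dirichlet energy on parallelepipeds}

For $p=1$ the Lagrangian has a simple meaning. Choose vectors $\alpha_i\in\mathbb R^d$, any $d$ of them independent, and a constant $m$. Define $\nabla_I(x)$ by $\alpha_i\cdot\nabla_I(x)=x_i$ for $i\in I$, and put
\begin{equation}\label{dir}
L_I=\det(\alpha_I)\Big(\nabla_I[u]\cdot\nabla_I[u]+m^2\big(\textstyle\prod_{i\in I}\mu_i\,u\big)^2\Big).
\end{equation}
Up to a constant factor, this is the midpoint rule for $\int(|\nabla u|^2+m^2u^2)$ on the parallelepiped with edges $2\alpha_i$. For $d=2$ and $m=0$ it is the Dirichlet energy of discrete complex analysis \cite{BS15}.

We check directly that $S_J=E_J[u]G_J[u]$, where
\[ E_J=\sum_{i\in J}w_ix_i,\qquad w_i=\e_i\det(\alpha_{\hi}),\qquad G_J=m^2-\sum_{i<j}g_{ij}x_ix_j . \]
The $g_{ij}$ are defined by $\sum_{i<j}g_{ij}(\alpha_i\cdot k)(\alpha_j\cdot k)=k\cdot k$. They exist because these products form a basis of the quadratic forms in $k$.

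Since $\sum w_i\alpha_i=0$, the product $\alpha_j\cdot\nabla_{\hi}(y)$ equals $y_j$ for $j\ne i$ and $y_i-E_J(y)/w_i$ for $j=i$. Pairing with each $\alpha_j$ gives
\[ \sum_iw_iy_i\nabla_{\hi}(y)=0,\qquad\sum_iw_i(\alpha_i\cdot k)\nabla_{\hi}(y)=-E_J(y)\,k . \]
On the hyperplane $E_J(x)=0$ we have $x_i=\alpha_i\cdot k$, and therefore
\[ Q_J=\sum_iw_i(\alpha_i\cdot k+y_i)\big(k\cdot\nabla_{\hi}(y)+m^2\big)=(m^2-k\cdot k)E_J(y)=G_J(x)E_J(y). \]
By symmetry, $Q_J-E_J(x)G_J(y)-G_J(x)E_J(y)$ is a constant multiple of $E_J(x)E_J(y)$. It is odd under $(x,y)\to(-x,-y)$, so it vanishes.

Thus \eqref{dir} has corner equations of rank two in every dimension. The energy of a solution is unchanged by flips of the tiling.

\section{Summary and conclusions}\label{sec5}

For linear cube equations, the multiform principle determines the Lagrangian in every dimension, as envisaged in \cite{LN18}. Consistency makes the equation a determinant. A non-trivial action exists precisely when this determinant can be split and $\F\neq0$, and the action is then given by \eqref{L}. With arbitrarily many directions, only the three families of Theorem~\ref{curves} remain.

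Our results concern scalar fields, constant coefficients and quadratic Lagrangians. Within that class, and under the hypotheses of Corollary~\ref{dich}, the only forms outside the classification are those of rank two. Theorem~\ref{two} constructs such forms for all $d$, but we have not classified them. Variable coefficients and nonlinear Lagrangians in dimension $d\ge4$ are not addressed here.

\end{document}
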